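\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Two measurements suffice to detect noiseless codes:\\
incompatibility-preserving channels in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Chen showed that a finite-dimensional quantum channel preserves the incompatibility of all families of measurements exactly when some encoding makes it noiseless. They also showed that the compatibility threshold of one finite family decides this, and asked whether fewer measurements suffice. We give the optimal answer. In every dimension $d$, one explicit pair of measurements, with two and three outcomes, decides the existence of a noiseless code. For $d\geq 3$ no smaller test exists: a channel preserves the incompatibility of all binary pairs if and only if each two-dimensional output subspace has a noiseless code, which is a strictly weaker property. We also construct a pair with two and five outcomes whose threshold shift equals the least coding infidelity of the channel up to universal constant factors. Finally, we extend the characterization of incompatibility-preserving channels to infinite-dimensional systems and arbitrary outcome spaces. All of these results rest on a rigidity estimate for nearly optimal incompatibility witnesses.
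\end{abstract}

\section{Introduction}\label{sec:intro}
Quantum measurements are incompatible when no single measurement yields the statistics of all of them~\cite{HMZ}. A channel placed in front of the measuring devices cannot create incompatibility, but it may destroy it. The channels that destroy it for every family of measurements were introduced in~\cite{HKRS}. At the other extreme lie the \textit{incompatibility-preserving} channels of Chitambar and Zhang~\cite{CZ}, which destroy it for no family. Under the correspondence between incompatibility and steering~\cite{UBGP}, they describe the bipartite states with which every incompatible family demonstrates steering.

A channel $\cN$ is of the latter kind if it has a \textit{noiseless code}, that is, a channel $\cC$ with $\cN\circ\cC=\id$. Zhang and Chen~\cite{ZC} proved the converse in finite dimensions. Moreover, they found a finite family of measurements whose compatibility threshold already decides whether such a code exists. The size of that family comes from the requirement that its parent measurement span the Hermitian operators. They left open whether fewer measurements suffice.

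Our aim is to determine the smallest such test. The answer does not depend on the output dimension $d\geq3$: it consists of a binary and a ternary measurement. Their joint measurement has six outcomes, so it is far from informationally complete when $d$ is large. With two more outcomes the test becomes quantitative, with constants independent of all dimensions.

The proof combines several known ideas. We detect incompatibility by linear witnesses~\cite{WPF,CHT}. We choose a witness that has only trivial dilations, in the spirit of Arveson's unique extension property~\cite{Arveson}. The two alternating matchings used for the ternary measurement are familiar from self-testing~\cite{YN,CGS}. The use of quantum expanders to test a large entangled state with bounded resources is due to Aharonov et al.~\cite{AHLNSV}. The new ingredients are the pairs of Section~\ref{sec:pairs} and the rigidity estimate for their witnesses (Lemma~\ref{lemm:rigid}). We do not use the results of~\cite{ZC}.

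Section~\ref{sec:prel} fixes notation and recalls standard facts. In Section~\ref{sec:pairs} we attach a pair of measurements to a family of odd operators on a graded space. In Section~\ref{sec:main} we bound the threshold shift of this pair from both sides by the coding infidelity (Theorem~\ref{thm:main}). Two choices of the operators give the tests of Section~\ref{sec:bounded} (Theorems~\ref{thm:23} and~\ref{thm:25}). Section~\ref{sec:pres} treats arbitrary dimensions (Theorem~\ref{thm:pres}) and shows that binary pairs are not enough (Theorem~\ref{thm:22} and Example~\ref{ex:wedge}). Section~\ref{sec:concl} lists some questions.

\subsection{Summary of the results in the finite-dimensional case}
Let $e_1,\dots,e_d$ be the standard basis of $\C^d$, $d\geq2$, and let $Je_j=(-1)^je_j$. Let $K_1$ exchange $e_1\leftrightarrow e_2$, $e_3\leftrightarrow e_4,\dots$, and let $K_2$ exchange $e_2\leftrightarrow e_3$, $e_4\leftrightarrow e_5,\dots$. Each of them sends its unmatched basis vectors to zero. With $K_0=0$ and $S=\unit+2^{K_1}+2^{K_2}$, put
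\[
 \bar A_\pm=\tfrac12\bigl(\unit\pm3S^{-1/2}JS^{-1/2}\bigr),\qquad
 \bar B_b=S^{-1/2}\,2^{K_b}S^{-1/2}\quad(b=0,1,2).
\]
These two measurements are compatible and have invertible effects. Removing any small amount of white noise makes them incompatible. Theorem~\ref{thm:23} says that a channel with output $\C^d$ keeps all these sharpened pairs incompatible if and only if it has a noiseless code.

Theorem~\ref{thm:25} gives a pair with two and five outcomes such that
\[
 c\,\bigl(1-f(\cN)\bigr)\leq\eta(\cN)-\eta(\id)\leq C\,\bigl(1-f(\cN)\bigr)
\]
for every channel $\cN$ with output $\C^d$. Here $\eta(\cN)$ is the largest visibility at which the pair is compatible when preceded by $\cN$, and $f(\cN)$ is the best entanglement fidelity of $\cN\circ\cC$ over encodings $\cC$. The constants $c,C>0$ are universal.

\section{Preliminaries}\label{sec:prel}
Hilbert spaces are complex and non-zero, and may be infinite-dimensional unless we say otherwise. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

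\subsection{Channels and codes}
A channel $\cN$ from $\cK$ to $\cH$ is a completely positive trace-preserving map between the trace classes. Its adjoint $\cN^\ast$ maps measurements on $\cH$ to measurements on $\cK$. We write $\cN(T)=\tr_\cE(VTV^\ast)$ with a Stinespring isometry $V\colon\cK\to\cH\otimes\cE$.

\begin{defi}[Coding fidelity]
Let $F\subset\cH$ be a subspace of finite dimension $d\geq2$. Let $\Phi\in\bar F\otimes F\subset\bar F\otimes\cH$ be the canonical maximally entangled unit vector, where $\bar F$ is the conjugate space. The \textit{coding fidelity} of $\cN$ on $F$ is
\[
 f_F(\cN):=\sup_\cC\ \bigl\langle\Phi,\ (\id\otimes\cN\circ\cC)(|\Phi\rangle\langle\Phi|)\,\Phi\bigr\rangle,
\]
where $\cC$ runs over the channels from $F$ to $\cK$. For $F=\cH$ we write $f(\cN)$. \qed
\end{defi}

Let $P$ be the projection onto $F$. If $\cN\circ\cC$ has Kraus operators $L_k\colon F\to\cH$, the quantity under the supremum is
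\begin{equation}\label{eq:kraus}
 d^{-2}\sum_k|\tr(PL_k)|^2 .
\end{equation}
For finite-dimensional $\cK$ the supremum is attained. In that case $f_F(\cN)=1$ means that $\cN\circ\cC$ is the inclusion of $F$ for some $\cC$.

\subsection{Compatibility and witnesses}
A finite-outcome measurement is a finite family of positive operators, called effects, with sum $\unit$. Finitely many such measurements are \textit{compatible} if they are the marginals of a joint measurement. For fixed outcome sets the compatible families form a convex, weakly$\ast$ compact set.

A \textit{$(2,q)$-pair} consists of measurements $A=(A_+,A_-)$ and $B=(B_b)_{b=0}^{q-1}$. A \textit{witness} is a family $W=(W_{b,\pm})$ of positive trace-class operators such that $X:=W_{b,+}-W_{b,-}$ does not depend on $b$. Its value on the pair is
\[
 \langle W;A,B\rangle:=\sum_b\tr(B_bW_{b,+})-\tr(A_+X).
\]
The following form of the usual duality (cf.~\cite{WPF,CHT}) is proved in Appendix~\ref{app:witness}.

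\begin{prop}\label{prop:witness}
Let $(A,B)$ be a $(2,q)$-pair.
\begin{enumerate}[1.]
\item If $(G_{b,\pm})$ is a joint measurement of the pair, then every witness satisfies
\[
 \langle W;A,B\rangle=\sum_{b,\pm}\tr(G_{b,\mp}W_{b,\pm})\geq0 .
\]
\item If the pair is incompatible and every $B_b$ is invertible, then some witness has a negative value on it.
\end{enumerate}
\end{prop}

\subsection{Operator inequalities}
We use three classical results.

\begin{prop}\label{prop:ineq}
\begin{enumerate}[1.]
\item \textup{(Douglas~\cite{Douglas}).} If $TT^\ast\leq RR^\ast$, then $T=RM$ for a contraction $M$.
\item \textup{(Powers--St\o rmer~\cite{PS}).} $\|\sqrt Y-\sqrt Z\|_2^2\leq\|Y-Z\|_1$ for positive trace-class $Y,Z$.
\item \textup{(Araki--Yamagami~\cite{AY}).} $\bigl\||T|-|R|\bigr\|_2\leq\sqrt2\,\|T-R\|_2$ for Hilbert--Schmidt $T,R$, where $|T|=(T^\ast T)^{1/2}$.
\end{enumerate}
\end{prop}

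\section{Test pairs}\label{sec:pairs}
In this and the next section, $F\subset\cH$ is a fixed subspace of finite dimension $d\geq2$, and $P$ is the projection onto it.

\begin{defi}[Graded family]\label{def:graded}
A \textit{graded family} of size $q\geq2$ on $F$ consists of a self-adjoint unitary $J$ and self-adjoint operators $K_0=0,K_1,\dots,K_{q-1}$ such that
\[
 K_b^3=K_b,\qquad JK_bJ=-K_b,\qquad\sum_bK_b^2\geq\unit_F .
\]
Its \textit{gap} is
\[
 \lambda:=\min\Bigl\{\|[J,T]\|_2^2+\sum_b\|[K_b,T]\|_2^2\ \Bigm|\ \tr T=0,\ \|T\|_2=1\Bigr\},
\]
where $T$ runs over operators on $F$. \qed
\end{defi}

We have $\lambda\leq4q$. Moreover, $\lambda>0$ if and only if only scalars commute with $J$ and all the $K_b$. Given a graded family, put
\[
 \Pi_\pm:=\tfrac12(\unit_F\pm J),\qquad g_b:=2^{K_b/2},\qquad S:=\sum_bg_b^2 .
\]
Then
\begin{equation}\label{eq:basic}
 Jg_bJ=g_b^{-1},\qquad\tfrac12\leq g_b^2\leq2,\qquad\tfrac q2\leq S\leq2q .
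\end{equation}
On $\cH=F\oplus F^\perp$ we define a measurement with $2q$ outcomes by
\begin{equation}\label{eq:G}
 G_{b,\pm}:=S^{-1/2}g_b\Pi_\pm g_bS^{-1/2}\ \oplus\ \tfrac1{2q}\unit_{F^\perp}.
\end{equation}
Its marginals are $\bar A_\pm:=\sum_bG_{b,\pm}$ and $\bar B_b:=G_{b,+}+G_{b,-}$. The numbers $p_{b,\pm}:=\tr(PG_{b,\pm})/d$ form a probability distribution, whose marginals we call $\alpha_\pm$ and $\beta_b$.

\begin{lemm}\label{lemm:floor}
Every effect of $\bar A$ and $\bar B$ is at least $(36q^2)^{-1}\unit$.
\end{lemm}
\begin{proof}
This is clear on $F^\perp$, and \eqref{eq:basic} gives $\bar B_b\geq(4q)^{-1}$ on $F$. For $\bar A_+$, write
\[
 g_b=\unit_F+uK_b+(v-1)K_b^2,\qquad u=1/\sqrt8,\quad v=3/\sqrt8 .
\]
For $x\in F$ and $x_\pm:=\Pi_\pm x$ we have $\Pi_+g_bx=(\unit_F+(v-1)K_b^2)x_++uK_bx_-$. Hence
\[
 \|K_bx_-\|^2\leq16\|\Pi_+g_bx\|^2+18\|x_+\|^2 .
\]
We sum over $b\geq1$ and use $\sum_bK_b^2\geq\unit_F$ and $x_+=\Pi_+g_0x$. This gives $\|x\|^2\leq18q\sum_{b}\|\Pi_+g_bx\|^2$. Thus $\bar A_+\geq S^{-1}/(18q)\geq(36q^2)^{-1}$ on $F$. The same argument applies to $\bar A_-$.
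\end{proof}

So a fixed amount of noise can be removed from $(\bar A,\bar B)$.

\begin{defi}[Test pair and threshold]\label{def:test}
Let $\eta_0:=1-(50q^2)^{-1}$. The \textit{test pair} at visibility $\eta\in[0,1]$ is
\[
 A^\eta_\pm:=\frac\eta{\eta_0}\bar A_\pm+\Bigl(1-\frac\eta{\eta_0}\Bigr)\alpha_\pm\unit,\qquad
 B^\eta_b:=\frac\eta{\eta_0}\bar B_b+\Bigl(1-\frac\eta{\eta_0}\Bigr)\beta_b\unit .
\]
For a channel $\cN$ with output $\cH$, the \textit{threshold} $\eta(\cN)$ is the largest $\eta\in[0,1]$ for which $(\cN^\ast A^\eta,\cN^\ast B^\eta)$ is compatible. \qed
\end{defi}

By Lemma~\ref{lemm:floor}, $A^\eta$ and $B^\eta$ are measurements. For $\eta\geq\eta_0$ their effects are bounded below by a positive multiple of $\unit$, and so are the images of these effects under $\cN^\ast$. We have $A^\eta_\pm=\eta A^1_\pm+(1-\eta)\alpha_\pm\unit$, and likewise for $B^\eta$. When $F=\cH$, this is the usual white noise $M\mapsto\eta M+(1-\eta)\tr(M)\unit/d$ applied to $(A^1,B^1)$. By convexity, the pair $(\cN^\ast A^\eta,\cN^\ast B^\eta)$ is compatible exactly for $\eta\leq\eta(\cN)$. The joint measurement $\cN^\ast G$ shows that $\eta(\cN)\geq\eta_0$.

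The value of a witness is affine in the pair, and $(p_{b,\pm}\unit)$ is a joint measurement of the trivial pair $(\alpha\unit,\beta\unit)$. So for any witness $W$ on $\cK$, and with $\delta:=\eta/\eta_0-1$, Proposition~\ref{prop:witness}.1 gives
\begin{equation}\label{eq:value}
 \langle W;\cN^\ast A^\eta,\cN^\ast B^\eta\rangle
 =(1+\delta)\sum_{b,\pm}\tr\bigl(G_{b,\mp}\,\cN(W_{b,\pm})\bigr)-\delta\sum_{b,\pm}p_{b,\mp}\tr W_{b,\pm}.
\end{equation}

\section{Compatibility threshold and coding fidelity}\label{sec:main}
The following estimate is the source of all our results.

\begin{thm}[Threshold shift and infidelity]\label{thm:main}
For each $q\geq2$ there is a constant $c_q>0$ with the following property. For every graded family of size $q$ and gap $\lambda$ on $F\subset\cH$, and every channel $\cN$ with output $\cH$,
\begin{equation}\label{eq:main}
 c_q\,\lambda\,\bigl(1-f_F(\cN)\bigr)\ \leq\ \eta(\cN)-\eta_0\ \leq\ 32q^3\bigl(1-f_F(\cN)\bigr).
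\end{equation}
In particular $\eta(\id)=\eta_0$.
\end{thm}

\subsection{From codes to witnesses}
We begin with the easier inequality.

\begin{lemm}\label{lemm:upper}
The upper bound in \eqref{eq:main} holds.
\end{lemm}
\begin{proof}
On $F$ put $W_{b,\pm}:=S^{1/2}g_b^{-1}\Pi_\pm g_b^{-1}S^{1/2}$. By \eqref{eq:basic}, $W_{b,+}-W_{b,-}=S^{1/2}JS^{1/2}$, so $W$ is a witness. Also $\|W_{b,\pm}\|\leq4q$ and $G_{b,\mp}W_{b,\pm}=0$.

Let $\cC$ be a channel from $F$ to $\cK$. Put $\omega:=(\id\otimes\cN\circ\cC)(|\Phi\rangle\langle\Phi|)$ and $\theta:=1-\langle\Phi,\omega\Phi\rangle$. The positive operator $\overline{W_{b,\pm}}\otimes G_{b,\mp}$ has norm at most $4q$ and expectation zero in $\Phi$. It is therefore at most $4q(\unit-|\Phi\rangle\langle\Phi|)$, and
\[
 \tr\bigl(G_{b,\mp}\,\cN(\cC(W_{b,\pm}))\bigr)=d\,\tr\bigl((\overline{W_{b,\pm}}\otimes G_{b,\mp})\,\omega\bigr)\leq4qd\theta .
\]

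Next let $r_\pm:=\tr\Pi_\pm$. We have
\[
 r_\pm\leq\sum_b\tr(\Pi_\pm K_b^2)=\sum_b\tr(K_b\Pi_\mp K_b)\leq(q-1)r_\mp .
\]
So both $r_\pm$ are at least $d/q$, and $r_+r_-\geq d^2/(2q)$. Since $p_{0,\mp}\geq r_\mp/(2qd)$ and $\tr W_{0,\pm}\geq qr_\pm/2$, the terms with $b=0$ already give
\[
 \sum_{b,\pm}p_{b,\mp}\tr W_{b,\pm}\geq\frac{r_+r_-}{2d}\geq\frac d{4q}.
\]

We apply \eqref{eq:value} at $\eta=\eta(\cN)$ to the witness $(\cC(W_{b,\pm}))$. Its value is non-negative, so $\delta d/(4q)\leq(1+\delta)\,8q^2d\theta$. Hence
\[
 \eta(\cN)-\eta_0\leq\frac\delta{1+\delta}\leq32q^3\theta .
\]
Taking the infimum over $\cC$ proves the claim.
\end{proof}

\subsection{Rigidity of nearly optimal witnesses}
The lower bound rests on the following mechanism. Suppose that $X$ and $gXg$ both commute with $J$, where $g=2^{K/2}$. Then $JX$ commutes with $K$. We need an approximate version for the square root of $JX$, whose squared error is linear in the defect and independent of the dimension.

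\begin{lemm}[Rigidity]\label{lemm:rigid}
There is a universal constant $C_0\geq1$ with the following property. On some Hilbert space, let $J$ be a self-adjoint unitary and let $K$ be self-adjoint with $K^3=K$ and $JKJ=-K$. Put $g:=2^{K/2}$ and $\Pi_\pm:=(\unit\pm J)/2$. Let $U_\pm$ and $U'_\pm$ be positive trace-class operators such that
\begin{gather}
 U'_+-U'_-=g(U_+-U_-)g,\label{eq:link}\\
 \tr(\Pi_-U_+)+\tr(\Pi_+U_-)+\tr(\Pi_-U'_+)+\tr(\Pi_+U'_-)\leq\epsilon.\notag
\end{gather}
Then $Y:=U_++U_-$ satisfies
\[
 \|[J,\sqrt Y]\|_2^2+\|[K,\sqrt Y]\|_2^2\leq C_0\,\epsilon .
\]
\end{lemm}
\begin{proof}
Let $E_{-1},E_0,E_1$ be the spectral projections of $K$. They satisfy $JE_iJ=E_{-i}$. Put
\[
 \widehat Y:=\sum_iE_iYE_i,\qquad\rho:=\tfrac12\bigl(\widehat Y+J\widehat YJ\bigr).
\]
Then $\rho$ commutes with $J$ and $K$. The Cauchy--Schwarz inequality gives $Y\leq3\widehat Y\leq6\rho$.

In this proof $O(\epsilon)$ denotes a quantity bounded by a universal constant times $\epsilon$. Call an operator \textit{negligible} if it can be written as
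\[
 \sqrt\rho\,\xi+\zeta\sqrt\rho+R\qquad\text{with}\qquad\|\xi\|_2^2+\|\zeta\|_2^2+\|R\|_1=O(\epsilon).
\]
This property is kept under adjoints and under linear combinations with fixed coefficients. It is also kept under multiplication on either side by $J$, $g^{\pm1}$ or $E_i$, because these commute with $\rho$. We perform a fixed finite number of such operations, so all constants stay universal.

(Off-diagonal blocks with respect to $J$). We have $\Pi_+U_+\Pi_+\leq6\rho$. By \eqref{eq:link},
\[
 \Pi_+U'_+\Pi_+\leq\Pi_+gU_+g\Pi_++\Pi_+U'_-\Pi_+\leq12\rho+Q,
\]
where $Q:=\Pi_+U'_-\Pi_+$ has trace at most $\epsilon$. Let $U$ be $U_+$ or $U'_+$. Apply Proposition~\ref{prop:ineq}.1 to $\Pi_+\sqrt U$ and the row operator $(\sqrt{12\rho},\sqrt Q)$. It gives contractions $M_1,M_2$ with $\Pi_+\sqrt U=\sqrt{12\rho}\,M_1+\sqrt Q\,M_2$. Therefore
\[
 \Pi_+U\Pi_-=\sqrt{12\rho}\,M_1\sqrt U\,\Pi_-+\sqrt Q\,M_2\sqrt U\,\Pi_- .
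\]
Since $\|\sqrt U\,\Pi_-\|_2^2\leq\epsilon$ and $\|\sqrt Q\|_2^2\leq\epsilon$, this operator is negligible. The same argument with the signs exchanged applies to $U_-$ and $U'_-$. We conclude that, for each of the four operators $U\in\{U_\pm,U'_\pm\}$, the operators $\Pi_+U\Pi_-$, $\Pi_-U\Pi_+$ and $U-JUJ$ are negligible.

(Off-diagonal blocks with respect to $K$). Put $X:=U_+-U_-$. By the previous step and \eqref{eq:link}, the operators
\[
 D:=X-JXJ,\qquad D':=gXg-JgXgJ
\]
are negligible. From $JgJ=g^{-1}$ we get $D'-g^{-1}Dg^{-1}=gXg-g^{-1}Xg^{-1}$, and hence
\[
 E_i\bigl(D'-g^{-1}Dg^{-1}\bigr)E_j=\bigl(2^{(i+j)/2}-2^{-(i+j)/2}\bigr)E_iXE_j .
\]
Thus $E_iXE_j$ is negligible whenever $i+j\neq0$. The operator
\[
 Y-JX=2\Pi_-U_++2\Pi_+U_-
\]
is negligible too: its off-diagonal blocks with respect to $J$ are negligible, and its diagonal blocks have trace norm $O(\epsilon)$. So for $i\neq j$ the operator
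\[
 E_iYE_j=JE_{-i}XE_j+E_i(Y-JX)E_j
\]
is negligible. It follows that $Y-\widehat Y$ is negligible, and then so is
\[
 Y-\rho=\tfrac12(Y-\widehat Y)+\tfrac12(Y-JYJ)+\tfrac12J(Y-\widehat Y)J .
\]

(Square roots). Averaging a representation of $Y-\rho$ with its adjoint, we can write
\[
 Y-\rho=\sqrt\rho\,\xi+\xi^\ast\sqrt\rho+R,\qquad\|\xi\|_2^2+\|R\|_1=O(\epsilon).
\]
For $T:=\sqrt\rho+\xi$ we have $Y-T^\ast T=R-\xi^\ast\xi$. Parts 2 and 3 of Proposition~\ref{prop:ineq} give
\[
 \|\sqrt Y-\sqrt\rho\|_2\leq\bigl\|\sqrt Y-|T|\bigr\|_2+\bigl\||T|-\sqrt\rho\bigr\|_2
 \leq\bigl(\|R\|_1+\|\xi\|_2^2\bigr)^{1/2}+\sqrt2\,\|\xi\|_2 .
\]
Thus $\|\sqrt Y-\sqrt\rho\|_2^2=O(\epsilon)$. The lemma follows because $\sqrt\rho$ commutes with the contractions $J$ and $K$.
\end{proof}

\subsection{From witnesses to codes}
A code can be read off from the range of the Stinespring isometry $V$.

\begin{lemm}\label{lemm:code}
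Let $w\neq0$ be a positive Hilbert--Schmidt operator on $\cE$. Regard $\unit_F\otimes w$ as a map from $F\otimes\cE$ to $\cH\otimes\cE$, and suppose that
\[
 \|(\unit-VV^\ast)(\unit_F\otimes w)\|_2^2\leq t\,\|\unit_F\otimes w\|_2^2
\]
for some $t\in[0,1]$. Then $f_F(\cN)\geq1-2t$.
\end{lemm}
\begin{proof}
Let $(x_j)$ be an orthonormal basis of $F$. Expanding both sides in an eigenbasis of $w$, we find a unit vector $e\in\cE$ with
\[
 \sum_j\|(\unit-VV^\ast)(x_j\otimes e)\|^2\leq td .
\]
The contraction $M\colon F\to\cK$, $Mx:=V^\ast(x\otimes e)$, then satisfies $\tr(M^\ast M)\geq(1-t)d$. Fix a state $\sigma$ on $\cK$ and define a channel by
\[
 \cC(T):=MTM^\ast+\tr\bigl((\unit_F-M^\ast M)T\bigr)\sigma .
\]
The channel $\cN\circ\cC$ has a Kraus representation containing $L=(\unit\otimes\langle e|)VM$, and $PL=M^\ast M$. By \eqref{eq:kraus}, $f_F(\cN)\geq(1-t)^2\geq1-2t$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:main}.}
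In view of Lemma~\ref{lemm:upper}, only the lower bound remains, and we may assume $\lambda>0$. If $\eta(\cN)=1$, the bound holds for any $c_q\leq(200q^3)^{-1}$, since $\lambda\leq4q$. So let $\eta(\cN)<\eta\leq1$ and put $\delta:=\eta/\eta_0-1$. Note that $0<\delta\leq(20q)^{-1}$.

(Lifting the witness). By Proposition~\ref{prop:witness}.2 there is a witness $W$ on $\cK$ for which \eqref{eq:value} is negative. Put
\[
 \epsilon:=\sum_{b,\pm}\tr\bigl(G_{b,\mp}\,\cN(W_{b,\pm})\bigr),\qquad\tau:=\sum_{b,\pm}\tr W_{b,\pm}.
\]
Then $\tau>0$ and $\epsilon\leq\delta\tau$. From now on, operators on $F$ or $\cH$ act on the first factor of $F\otimes\cE$ or $\cH\otimes\cE$. Define
\[
 Z:=S^{-1/2}PV\colon\cK\to F\otimes\cE,\qquad
 U_{b,\pm}:=g_bZW_{b,\pm}Z^\ast g_b,\qquad Y:=U_{0,+}+U_{0,-}.
\]
Since $W$ is a witness and $g_0=\unit_F$,
\begin{equation}\label{eq:linkb}
 U_{b,+}-U_{b,-}=g_b(U_{0,+}-U_{0,-})g_b .
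\end{equation}
By \eqref{eq:G},
\begin{equation}\label{eq:eps}
 \epsilon=\sum_{b,\pm}\tr(\Pi_\mp U_{b,\pm})+\frac1{2q}\sum_{b,\pm}\tr\bigl((\unit-P)\,\cN(W_{b,\pm})\bigr).
\end{equation}

(Normalization). Equations \eqref{eq:linkb} and \eqref{eq:basic} give $\tr(\Pi_\pm U_{b,\pm})\leq2\tr U_{0,\pm}+\tr(\Pi_\pm U_{b,\mp})$. With \eqref{eq:eps} this yields $\sum_{b,\pm}\tr U_{b,\pm}\leq2q\tr Y+2\epsilon$. Also $\tr(P\,\cN(W_{b,\pm}))\leq4q\tr U_{b,\pm}$ by \eqref{eq:basic}. Therefore
\[
 \tau\leq4q(2q\tr Y+2\epsilon)+2q\epsilon\leq8q^2\tr Y+\tau/2 .
\]
Hence $Y\neq0$ and
\begin{equation}\label{eq:epsY}
 \epsilon\leq16q^2\delta\,\tr Y .
\end{equation}

(Using the gap). By \eqref{eq:linkb} and \eqref{eq:eps}, Lemma~\ref{lemm:rigid} applies for each $b\geq1$ with $K=K_b$, $U_\pm=U_{0,\pm}$ and $U'_\pm=U_{b,\pm}$. So
\[
 \|[J,\sqrt Y]\|_2^2+\sum_b\|[K_b,\sqrt Y]\|_2^2\leq C_0q\epsilon .
\]
Let $w:=d^{-1}\tr_F\sqrt Y\geq0$. Then $\unit_F\otimes w$ is the orthogonal projection of $\sqrt Y$ onto the Hilbert--Schmidt operators that act trivially on $F$. The Hilbert--Schmidt class of $F\otimes\cE$ is the tensor product of those of $F$ and $\cE$, and the commutators act on the first factor. The definition of $\lambda$ thus gives
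\begin{equation}\label{eq:near}
 \|\sqrt Y-\unit_F\otimes w\|_2^2\leq C_0q\epsilon/\lambda .
\end{equation}

(Extracting the code). Let $Q:=(W_{0,+}+W_{0,-})^{1/2}$, so that $Y=(ZQ)(ZQ)^\ast$. The polar decomposition gives a contraction $\Theta\colon F\otimes\cE\to\cK$ with $ZQ\Theta=\sqrt Y$. The operator $T:=VQ\Theta S^{-1/2}$ satisfies
\[
 (\unit-VV^\ast)T=0,\qquad PT=S^{1/2}\sqrt Y\,S^{-1/2}.
\]
By \eqref{eq:basic} and \eqref{eq:eps}, $\|(\unit-P)T\|_2^2\leq(2/q)\cdot2q\epsilon=4\epsilon$. Moreover $\unit_F\otimes w$ commutes with $S$, and $\|S^{1/2}\|\,\|S^{-1/2}\|\leq2$. Using \eqref{eq:near}, $\lambda\leq4q$ and \eqref{eq:epsY}, we obtain
\[
 \|T-\unit_F\otimes w\|_2^2\leq\frac{4C_0q\epsilon}\lambda+4\epsilon\leq\frac{20C_0q\epsilon}{\lambda}\leq\theta\,\tr Y,
 \qquad\theta:=\frac{320\,C_0q^3\delta}\lambda .
\]
By orthogonality and \eqref{eq:near} we also have $\|\unit_F\otimes w\|_2^2\geq(1-\theta)\tr Y$. If $\theta\leq1/2$, Lemma~\ref{lemm:code} applies with $t=2\theta$ and gives $1-f_F(\cN)\leq4\theta$. For $\theta>1/2$ this inequality is trivial. Since $\delta\leq2(\eta-\eta_0)$, we arrive at
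\[
 \lambda\bigl(1-f_F(\cN)\bigr)\leq2560\,C_0q^3(\eta-\eta_0).
\]
Letting $\eta$ decrease to $\eta(\cN)$ proves \eqref{eq:main} with $c_q=(2560\,C_0q^3)^{-1}$. The last claim of the theorem follows from $f_F(\id)=1$. \qed

\section{Tests with a bounded number of outcomes}\label{sec:bounded}
We now take $F=\cH=\C^d$ and choose the graded family.

\subsection{Two and three outcomes}

\begin{thm}[Exact test]\label{thm:23}
For every $d\geq2$ there is a $(2,3)$-pair on $\C^d$, with white-noise threshold $\eta(\id)<1$, such that every channel $\cN$ with output $\C^d$ satisfies
\[
 \eta(\cN)=\eta(\id)\iff f(\cN)=1 .
\]
If the input of $\cN$ is finite-dimensional, these conditions hold if and only if $\cN\circ\cC=\id$ for some channel $\cC$.
\end{thm}

The operators are those of Section~\ref{sec:intro}.

\begin{lemm}\label{lemm:path}
For every $d\geq2$ there is a graded family of size $3$ on $\C^d$ with positive gap. For $d=2$ there is one of size $2$.
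\end{lemm}
\begin{proof}
Let $Je_j=(-1)^je_j$ and
\[
 K_1:=\sum_{\substack{1\leq j<d\\ j\text{ odd}}}\bigl(|e_j\rangle\langle e_{j+1}|+|e_{j+1}\rangle\langle e_j|\bigr),\qquad
 K_2:=\sum_{\substack{1\leq j<d\\ j\text{ even}}}\bigl(|e_j\rangle\langle e_{j+1}|+|e_{j+1}\rangle\langle e_j|\bigr).
\]
These are the adjacency matrices of two matchings. Each edge joins vertices of opposite parity, and the matchings together cover all vertices. So the conditions of Definition~\ref{def:graded} hold.

Let $T$ commute with $J$, $K_1$ and $K_2$. Then $T$ preserves $\ker K_2\cap\ker(J+\unit)=\C e_1$, so $Te_1=te_1$ for a scalar $t$. Each $e_{j+1}$ equals $K_1e_j$ or $K_2e_j$. By induction $Te_j=te_j$ for all $j$, so $T$ is a scalar. For $d=2$ we have $K_2=0$, and $K_2$ can be omitted.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:23}.}
Take the pair $(A^1,B^1)$ of the family in Lemma~\ref{lemm:path} and apply Theorem~\ref{thm:main}. \qed

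\subsection{Constants independent of the dimension}

\begin{thm}[Quantitative test]\label{thm:25}
There are universal constants $c,C>0$ with the following property. For every $d\geq2$ there is a $(2,5)$-pair on $\C^d$ whose white-noise thresholds satisfy
\[
 c\,\bigl(1-f(\cN)\bigr)\leq\eta(\cN)-\eta(\id)\leq C\,\bigl(1-f(\cN)\bigr)
\]
for every channel $\cN$ with output $\C^d$.
\end{thm}

Here we need graded families with a uniform gap. Hastings~\cite{Hastings} proved the following for independent Haar unitaries $u_1,u_2$ on $\C^s$. The norm of the map
\[
 T\mapsto\tfrac14\sum_{k=1,2}(u_kTu_k^\ast+u_k^\ast Tu_k)
\]
on the traceless matrices, equipped with $\|\cdot\|_2$, tends to $\sqrt3/2$ in probability as $s\to\infty$. Consequently there is a constant $\gamma>0$ such that, for every $s\geq1$, some unitaries $u_1,u_2$ on $\C^s$ satisfy
\begin{equation}\label{eq:expander}
 \|[u_1,T]\|_2^2+\|[u_2,T]\|_2^2\geq\gamma\,\|T-s^{-1}\tr(T)\unit\|_2^2\qquad\text{for all }T .
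\end{equation}
Indeed, Hastings' theorem covers all large $s$. For the finitely many other values we take the clock and shift matrices, which have trivial commutant, and decrease $\gamma$.

\begin{lemm}\label{lemm:expander}
There is $\lambda_0>0$ such that every $\C^d$, $d\geq2$, carries a graded family of size $5$ with gap at least $\lambda_0$.
\end{lemm}
\begin{proof}
Write $\C^d=\C^r\oplus\C^s$ with $r=\lceil d/2\rceil$ and $s=\lfloor d/2\rfloor$, and let $J=\unit\oplus(-\unit)$. Let $\iota,\iota'\colon\C^s\to\C^r$ be the inclusions onto the first and the last $s$ coordinates. Since $2s\geq r$, we have $\iota\iota^\ast+\iota'\iota'^\ast\geq\unit$. With $u_1,u_2$ as in \eqref{eq:expander}, put
\[
 (Z_1,Z_2,Z_3,Z_4):=(\iota,\ \iota',\ \iota u_1,\ \iota u_2),\qquad
 K_b:=\begin{pmatrix}0&Z_b\\Z_b^\ast&0\end{pmatrix}.
\]
The $Z_b$ are isometries, so this is a graded family.

Let $T$ be traceless and put $a^2:=\|[J,T]\|_2^2+\sum_b\|[K_b,T]\|_2^2$, $a\geq0$. The off-diagonal part of $T$ has norm $\|[J,T]\|_2/2\leq a/2$. So the diagonal part $T_1\oplus T_2$ satisfies $\|T_1Z_b-Z_bT_2\|_2\leq2a$ for $b=1,\dots,4$. The identity
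\[
 \iota\,[u_k,T_2]=(\iota u_kT_2-T_1\iota u_k)+(T_1\iota-\iota T_2)u_k
\]
gives $\|[u_k,T_2]\|_2\leq4a$. By \eqref{eq:expander}, $\|T_2-t\unit\|_2\leq\kappa a$ for some scalar $t$, where $\kappa:=\sqrt{32/\gamma}$. Then $(T_1-t\unit)\iota$ and $(T_1-t\unit)\iota'$ have Hilbert--Schmidt norm at most $(2+\kappa)a$, and hence $\|T_1-t\unit\|_2^2\leq2(2+\kappa)^2a^2$. Altogether
\[
 \|T\|_2^2\leq\|T-t\unit\|_2^2\leq\bigl(\tfrac14+\kappa^2+2(2+\kappa)^2\bigr)a^2 . \qedhere
\]
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:25}.}
Apply Theorem~\ref{thm:main} to the family of Lemma~\ref{lemm:expander}. One may take $c=c_5\lambda_0$ and $C=4000$. \qed

\medskip
The tests also bound dimensions from below. The \textit{compression} of a measurement to a subspace is its image under the adjoint of the inclusion channel. Incompatibility that disappears under compression has been studied in~\cite{Uola21,LN}. We obtain examples in every dimension with a fixed number of outcomes.

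\begin{coro}
Let $d\geq2$.
\begin{enumerate}[1.]
\item There is an incompatible $(2,3)$-pair on $\C^d$ whose compression to every proper subspace is compatible.
\item For $\eta(\id)<\eta\leq\eta(\id)+c/2$, the pair of Theorem~\ref{thm:25} is incompatible, but it becomes compatible when preceded by any channel of input dimension at most $d/2$.
\end{enumerate}
\end{coro}
\begin{proof}
Let $\cN$ have input dimension $k$. Then $\cN\circ\cC$ has Kraus operators $L$ of rank at most $k$, and these satisfy $|\tr L|^2\leq k\tr(L^\ast L)$. So $f(\cN)\leq k/d$ by \eqref{eq:kraus}. The second claim now follows from Theorem~\ref{thm:25}. For the first, take the test pair of Lemma~\ref{lemm:path} at visibility $\eta_0+c_3\lambda/d$ and use Theorem~\ref{thm:main}.
\end{proof}

\section{Incompatibility-preserving channels}\label{sec:pres}
In this section $\cN$ is a channel from $\cK$ to $\cH$, where the dimensions are arbitrary and $\dim\cH\geq2$.

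\subsection{Arbitrary dimensions and outcome spaces}
We now admit positive-operator valued measures (POVMs) on arbitrary measurable spaces. A possibly infinite family of POVMs is compatible if all its members are post-processings of one measurement, in the sense of~\cite{Kuramochi}. Kuramochi proved a reduction to the finite case (\cite{Kuramochi}, Theorem~4 and Section~8.1): if a family is incompatible, then one can choose finitely many members, and a finite-outcome post-processing of each, that are incompatible.

\begin{thm}[Incompatibility-preserving channels]\label{thm:pres}
The following conditions are equivalent for a channel $\cN$.
\begin{enumerate}[(i)]
\item $\cN^\ast$ maps every incompatible family of POVMs to an incompatible family.
\item $\cN^\ast$ maps every incompatible $(2,3)$-pair to an incompatible pair.
\item $f_F(\cN)=1$ for every subspace $F\subset\cH$ with $2\leq\dim F<\infty$.
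\end{enumerate}
\end{thm}

Two facts about compressions enter the proof.

\begin{lemm}\label{lemm:compress}
Let $(M^x)$ be a finite family of finite-outcome measurements on $\cH$.
\begin{enumerate}[1.]
\item If $(\cN^\ast M^x)$ is compatible and $f_F(\cN)=1$, then the compression of $(M^x)$ to $F$ is compatible.
\item If the compressions of $(M^x)$ to all finite-dimensional subspaces are compatible, then $(M^x)$ is compatible.
\end{enumerate}
\end{lemm}
\begin{proof}
\begin{enumerate}[1.]
\item Take encodings $\cC_n$ whose fidelities tend to $1$. The states $(\id\otimes\cN\circ\cC_n)(|\Phi\rangle\langle\Phi|)$ tend to $|\Phi\rangle\langle\Phi|$ in trace norm. So the compatible families $(\cC_n^\ast\cN^\ast M^x)$ converge to the compression, which is therefore compatible.
\item For each finite-dimensional $F$, take a joint measurement of the compression. Extend it to $\cH$ by adding the projection onto $F^\perp$ to one fixed outcome. As $F$ increases, the marginals converge weakly$\ast$ to the $M^x$. The claim follows because the set of compatible families is weakly$\ast$ closed. \qedhere
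\end{enumerate}
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:pres}.}
Condition (ii) is a special case of (i).

(ii)$\implies$(iii). Given $F$, take the test pair on $\cH$ built from the family of Lemma~\ref{lemm:path} on $F$. By Theorem~\ref{thm:main} it is incompatible for all $\eta>\eta_0$. So (ii) gives $\eta(\cN)=\eta_0$, and Theorem~\ref{thm:main} gives $f_F(\cN)=1$.

(iii)$\implies$(i). Compressions to one-dimensional subspaces are always compatible. So Lemma~\ref{lemm:compress} proves (i) for finite families of finite-outcome measurements. Given any incompatible family, choose an incompatible finite family of finite-outcome post-processings of its members. The images of these under $\cN^\ast$ are incompatible. They are post-processings of members of the image of the original family, which is therefore incompatible too. \qed

\subsection{Binary pairs}
The only non-trivial test smaller than a $(2,3)$-pair is a $(2,2)$-pair. We determine exactly what such pairs detect.

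\begin{thm}\label{thm:22}
$\cN^\ast$ maps every incompatible $(2,2)$-pair to an incompatible pair if and only if $f_F(\cN)=1$ for every two-dimensional subspace $F\subset\cH$.
\end{thm}

The next lemma follows from the relation between binary pairs and the CHSH inequality~\cite{WPF}. We include a direct argument.

\begin{lemm}\label{lemm:jordan}
Every incompatible $(2,2)$-pair has an incompatible compression to a two-dimensional subspace.
\end{lemm}
\begin{proof}
By Lemma~\ref{lemm:compress}.2 we may work in finite dimensions. Adding a little white noise keeps the pair incompatible and cannot make a compatible compression incompatible. So we may assume that the effects are invertible. Take a witness $W$ with negative value and put
\[
 \Omega:=W_{0,+}+W_{1,-}=W_{0,-}+W_{1,+}.
\]
There are operators $0\leq E,E'\leq\unit$ such that
\[
 (W_{0,+},\,W_{1,-},\,W_{0,-},\,W_{1,+})=\Omega^{1/2}\,(E,\ \unit-E,\ E',\ \unit-E')\,\Omega^{1/2}.
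\]
Conversely, any $0\leq E,E'\leq\unit$ define a witness by this formula, and its value is affine in $(E,E')$. Hence the value is negative for some pair of projections $E,E'$.

By Jordan's lemma, the space is an orthogonal sum of subspaces $F_k$ of dimension at most two that reduce both projections. The witness is then a sum of witnesses supported on the subspaces $\Omega^{1/2}F_k$. One of them has a negative value. By Proposition~\ref{prop:witness}.1, the compression to any two-dimensional subspace containing its support is incompatible.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:22}.}
Sufficiency follows from Lemma~\ref{lemm:jordan} and Lemma~\ref{lemm:compress}.1. For necessity, repeat the proof of (ii)$\implies$(iii) in Theorem~\ref{thm:pres} with the graded family of size $2$ from Lemma~\ref{lemm:path}. \qed

\medskip
Codes for all planes need not combine into a code for the whole space.

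\begin{exam}\label{ex:wedge}
Let $d\geq3$, $\cH=\C^d$ and $\cE=\bigwedge^2\C^d$. Let $\cK\subset\cH\otimes\cE$ be the kernel of the exterior product $x\otimes e\mapsto x\wedge e$. Let $\cN$ be the partial trace over $\cE$, restricted to operators on $\cK$. For $d=3$ the input has dimension $8$.

If $x,y$ are orthonormal and span $F$, then $F\otimes(x\wedge y)\subset\cK$. Appending the normalized vector $x\wedge y$ is thus a noiseless code for $F$. By Theorem~\ref{thm:22}, $\cN$ preserves the incompatibility of every $(2,2)$-pair.

Suppose that $\cN\circ\cC=\id$. Then $(\id\otimes\cC)(|\Phi\rangle\langle\Phi|)$ is an extension of the pure state $|\Phi\rangle\langle\Phi|$ to $\bar\cH\otimes\cH\otimes\cE$, so it equals $|\Phi\rangle\langle\Phi|\otimes\sigma$ for some state $\sigma$. Any $e\neq0$ in the support of $\sigma$ then satisfies $\cH\otimes e\subset\cK$, that is, $x\wedge e=0$ for all $x\in\C^d$. For $d\geq3$ this forces $e=0$, a contradiction. Hence $f(\cN)<1$. \qed
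\end{exam}

So for $d\geq3$, even the thresholds of all $(2,2)$-pairs together cannot distinguish this channel from the identity. Theorem~\ref{thm:23} is therefore optimal in the number of measurements and in their numbers of outcomes.

\section{Concluding remarks}\label{sec:concl}
We have shown that a binary and a ternary measurement decide whether a channel has a noiseless code, and that this is the smallest possible pair in every dimension $d\geq3$. The joint measurement need not span the Hermitian operators. It is enough that the operators from which it is built generate the full matrix algebra. Their spectral gap then controls the stability of the test. We close with three questions.

\begin{enumerate}[1.]
\item Does Theorem~\ref{thm:25} hold with a $(2,3)$-pair? By Theorem~\ref{thm:main}, graded families of size $3$ with a uniform gap would suffice.
\item We have not optimized the constants, and our thresholds $\eta_0$ are close to $1$. How much noise can a dimension-independent test tolerate?
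\item Can the exact test be made with two projective measurements that have a bounded number of outcomes?
\end{enumerate}

\appendix
\section{Proof of Proposition~\ref{prop:witness}}\label{app:witness}
\begin{enumerate}[1.]
\item Substitute $B_b=G_{b,+}+G_{b,-}$ and $A_+=\sum_bG_{b,+}$ in the definition of the value. Use $X=W_{b,+}-W_{b,-}$ in the term with index $b$. This gives the stated formula, in which every term is non-negative.
\item The pair is compatible if and only if $A_+$ belongs to the set
\[
 \Bigl\{\sum_bG_b\ \Bigm|\ 0\leq G_b\leq B_b\Bigr\},
\]
which is convex and weakly$\ast$ compact. If $A_+$ does not belong to it, the Hahn--Banach theorem gives a self-adjoint trace-class operator $X$ with
\[
 \tr(A_+X)>\sum_b\ \max_{0\leq G\leq B_b}\tr(GX)=\sum_b\tr\bigl(B_b^{1/2}XB_b^{1/2}\bigr)_+ .
\]
Here $(\cdot)_\pm$ denote the positive and negative parts. Put
\[
 W_{b,\pm}:=B_b^{-1/2}\bigl(B_b^{1/2}XB_b^{1/2}\bigr)_\pm B_b^{-1/2}.
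\]
Then $W_{b,+}-W_{b,-}=X$, and the inequality above says that $\langle W;A,B\rangle<0$. \qed
\end{enumerate}

\end{document}
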